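\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Norm}{N}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Failures of weak approximation via the fibre square}
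\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bright, Browning and Loughran found conditions on a family $X\to\PP^n$ over a number field which force almost all of its everywhere locally soluble members to fail weak approximation. We give a short proof of their theorem, based on a single ramified Brauer class on an open subset of $X\times_{\PP^n}X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety $Z$ over a number field $k$ is \emph{everywhere locally soluble} if the space $Z(\A_k)=\prod_v Z(k_v)$ is non-empty. It satisfies \emph{weak approximation} if $Z(k)$ is dense in this space. Each class $A$ in $\Br Z=\H^2(Z,\Gm)$ defines a locally constant function
\[
Z(\A_k)\to\QQ/\ZZ,\qquad (z_v)\mapsto\sum_v\operatorname{inv}_v A(z_v),
\]
which vanishes on $Z(k)$ by global reciprocity. If this function is not identically zero, then weak approximation fails, and one speaks of a \emph{Brauer--Manin obstruction}. This happens whenever $Z(\A_k)\neq\emptyset$ and $A$ takes two different values on some $Z(k_v)$.

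Bright, Browning and Loughran \cite[Thm.~1.6]{BBL} proved that in many families the failure of weak approximation is the rule. Our purpose is to give a simpler proof of their result. We write $H$ for the usual exponential height on $\PP^n(k)$ relative to $k$. A bar denotes base change to an algebraic closure, and all cohomology is \'etale.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$, and let $\pi\colon X\to\PP^n$ be a flat surjective morphism. Suppose that the fibre $X_\eta$ over the generic point $\eta=\Spec K$ is geometrically connected, and that:
\begin{enumerate}
\item $X(\A_k)\neq\emptyset$;
\item all fibres over points of codimension $1$ are geometrically integral;
\item all fibres over points of codimension $2$ have a geometrically reduced component;
\item $\H^1(k,\Pic\bar X)=0$;
\item $\Br\bar X=0$;
\item the map $\H^2(k,\Pic\PP^n_{\bar k})\to\H^2(k,\Pic\bar X)$ is injective;
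\item at least one of $\H^1(K,\Pic X_{\bar\eta})$ and $\Br X_\eta/\Br K$ is non-zero.
\end{enumerate}
Let $S$ be the set of $P\in\PP^n(k)$ with $X_P(\A_k)\neq\emptyset$. Let $S'\subset S$ consist of those $P$ for which $X_P$ is smooth and has a Brauer--Manin obstruction to weak approximation. Then
\[
\lim_{B\to\infty}\frac{\#\{P\in S':H(P)\le B\}}{\#\{P\in S:H(P)\le B\}}=1.
\]
\end{theorem}

As in \cite{BBL}, components of fibres carry their multiplicities, so the fibres in (3) have smooth points. We take $n\ge1$, since (4), (5) and (7) are incompatible when $n=0$.

The main difficulty is that a class in $\H^1(K,\Pic X_{\bar\eta})$ need not come from $\Br X_\eta$. Uematsu \cite{Uem} showed that this already occurs for diagonal cubic surfaces. The proof in \cite{BBL}, whose method is extended in \cite{Bri18}, therefore builds a theory of relative residues for such classes. It establishes a purity theorem for these residues, compares them with the usual residues on integral models of the fibres, and concludes with Deligne's estimates and the large sieve.

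We avoid relative residues altogether. The class in question does give Brauer classes $A_P$ on the fibres, but only up to constants. The difference $A_P(x')-A_P(x)$ has no such ambiguity, and it is all that matters for weak approximation. These differences are the values of an ordinary Brauer class $\beta$ on $X_\eta\times_K X_\eta$. We show that $\beta$ is ramified. The classical theory of residues and the Chinese remainder theorem then finish the proof.

The two alternatives in (7) are treated together. Torsion in $\Pic X_{\bar\eta}$, which \cite{BBL} handles separately by a theorem of Minchev, needs no special treatment, so we obtain a Brauer--Manin obstruction in that case too. No result of \cite{BBL} is used. We do not recover the Euler product for the density of $S$ or the error term in \cite[Thm.~1.3 and Prop.~4.3]{BBL}, neither of which is part of the theorem.

Several ingredients have clear precedents. The use of primes at which $P$ meets a ramification divisor transversely goes back to Harari \cite[Thm.~2.1.1]{Har} and is central to \cite{BBL}. Our \S\ref{s:crt} is a counting version of Harari's argument; see \cite[\S7]{LM} for related quantitative work. The passage to the smooth locus of $\pi$ and the treatment of vertical divisors follow \cite[\S5]{BBL}. Bright \cite[\S\S1--2]{Bri18} works with differences of evaluations on a fixed fibre, and observes that (4) and (6) amount to the vanishing of one group. Demeio \cite[\S6]{Dem} uses the derived category to package the Brauer groups of the fibres of a smooth proper morphism, modulo constants, into a ``horizontal Brauer group''. Our group $G^2$ is of this kind, and we claim no novelty for its definition. Comparison with the generic fibre over strict henselisations is the method of Artin and Grothendieck \cite[III, \S4]{Gro} (see also \cite{Qin}), and pulling a family back along itself is a standard way of acquiring a section. Our contribution is Proposition~\ref{prop:square}, together with the observation that it suffices for the theorem.

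In \S\ref{s:els} we show that $S$ has positive lower density. In \S\ref{s:strategy} we reduce Theorem~\ref{thm:main} to an algebraic statement and a counting statement. These are proved in \S\ref{s:square} and \S\ref{s:crt}, respectively.

\section{Everywhere locally soluble fibres}\label{s:els}

\subsection{Counting tools}\label{s:tools}
Let $\fo$ be the ring of integers of $k$ and let $d=[k:\QQ]$. For a prime $\fp$ of $\fo$ we always write $q=\Norm\fp$. For $B\ge1$ put
\[
\fo(B)=\{a\in\fo:|\sigma(a)|\le B^{1/d}\text{ for all }\sigma\colon k\to\mathbb{C}\},
\]
a set with $\asymp B$ elements. Two distinct integers which are congruent modulo $\fp$ differ by at least $q^{1/d}$ under some embedding. Hence, uniformly in $\fp$ and $b$,
\begin{equation}\label{eq:class}
\#\{a\in\fo(B):a\equiv b\bmod\fp\}\ll 1+B/q.
\end{equation}
A non-zero vector in $\fo(B)^{n+1}$ defines a point of height at most $B$. Conversely, there is a constant $c_0$ such that every point of height at most $B$ has a representative in $\fo(c_0B)^{n+1}$ \cite[\S13.4]{Ser}.

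We use the Lang--Weil estimates in the following form \cite[Thm.~7.7.1]{Poo}. Fix a morphism of schemes of finite type over $\ZZ$. A fibre of dimension $e$ over an $\FF_q$-point has $O(q^e)$ rational points. It has $q^e+O(q^{e-1/2})$ rational points if it is geometrically integral. The implied constants depend only on the morphism.

\subsection{A lower bound}
From now on $\pi$ is as in Theorem~\ref{thm:main}, and $W\subset X$ is the open set on which $\pi$ is smooth. By generic smoothness, $X_\eta$ is contained in $W$ and is geometrically integral. The next result is a weak form of \cite[Thm.~1.3]{BBL}. Its proof is Ekedahl's sieve \cite{Eke}, which is short enough to give in full.

\begin{proposition}\label{prop:els}
We have $\#\{P\in S:H(P)\le B\}\gg B^{n+1}$ for all large $B$.
\end{proposition}

\begin{proof}
The points of $\PP^n$ over which the fibre of $W$ is not geometrically integral form a constructible set. By (2), its closure $Z$ has codimension at least $2$. A linear change of coordinates alters $H$ by a bounded factor, so we may assume that $(1:0:\dots:0)\notin Z$. Projection from this point maps $Z$ to a proper closed subset of $\PP^{n-1}$. Thus there are non-constant forms
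\[
f_1\in\fo[x_1,\dots,x_n],\qquad f_2\in\fo[x_0,\dots,x_n]
\]
vanishing on $Z$, with $f_2(1,0,\dots,0)\neq0$.

Spread $W$ out to a smooth scheme over $\PP^n_{\fo[1/N]}$, for a suitable integer $N$, with geometrically integral fibres away from $f_1=f_2=0$. By Lang--Weil and Hensel's lemma, there is a finite set $\Sigma$ of places, containing the infinite ones, with the following property. If $\fp\notin\Sigma$ and $\x\in\fo^{n+1}$ satisfies
\begin{equation}\label{eq:good}
(f_1(\x),f_2(\x))\not\equiv(0,0)\bmod\fp,
\end{equation}
then the fibre over $[\x]$ has a $k_\fp$-point. Enlarge $\Sigma$ so that $f_1$ and $f_2(1,0,\dots,0)$ are non-zero modulo every $\fp\notin\Sigma$. The proportion $\varepsilon_\fp$ of vectors modulo $\fp$ violating \eqref{eq:good} is then less than $1$, and at most $(\deg f_1)(\deg f_2)q^{-2}$. In particular $\prod_{\fp\notin\Sigma}(1-\varepsilon_\fp)>0$.

Let $v\in\Sigma$. Since $X$ is smooth, (1) implies that $X(k_v)$ is Zariski dense in $X$. So the open set $\pi(W(k_v))\subset\PP^n(k_v)$ is non-empty. Choose a set $\Theta_v\subset k_v^{n+1}\setminus\{0\}$ mapping into it, as follows. For finite $v$, take a congruence class of primitive integral vectors. For infinite $v$, take a closed ball of positive radius inside the unit polydisc.

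Fix $M$, and consider the vectors $\x\in\fo^{n+1}$ which lie in $B^{1/d}\Theta_v$ for infinite $v$, lie in $\Theta_v$ for finite $v\in\Sigma$, and satisfy \eqref{eq:good} for all $\fp\notin\Sigma$ with $q\le M$. They belong to $\fo(B)^{n+1}$. By the Chinese remainder theorem their number is at least $(c+o(1))B^{n+1}$ as $B\to\infty$, where $c>0$ is independent of $M$.

We now bound the number of $\x\in\fo(B)^{n+1}$ violating \eqref{eq:good} at some $\fp\notin\Sigma$ with $q>M$. By \eqref{eq:class}, the primes with $M<q\le B$ account for $O(B^{n+1}\sum_{q>M}q^{-2})$ vectors. There are $O(B^n)$ vectors with $f_1(\x)=0$. Finally, fix $x_1,\dots,x_n$ at which $f_1$ is non-zero. This value of $f_1$ has norm $O(B^{\deg f_1})$, so it has $O(1)$ prime factors with $q>B$. For each of these outside $\Sigma$, the condition $\fp\mid f_2(\x)$ confines $x_0$ to at most $\deg f_2$ residue classes, and hence to $O(1)$ values by \eqref{eq:class}. This accounts for a further $O(B^n)$ vectors.

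Taking $M$ large, we are left for large $B$ with at least $cB^{n+1}/2$ vectors that satisfy \eqref{eq:good} for all $\fp\notin\Sigma$. Each defines a point of $S$ of height at most $B$, and has coordinates generating $\fo$. If two of them define the same point, they differ by a unit whose archimedean absolute values are bounded in terms of the $\Theta_v$. There are only finitely many such units, so the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} --- reduction to two steps}\label{s:strategy}

Put $Y=W\times_{\PP^n}W$. This variety is smooth over $\PP^n$ with geometrically integral generic fibre, so it is smooth and integral. If $X_P$ is smooth, then $Y_P=X_P\times X_P$. We write $p_1,p_2$ for the two projections.

\subsection*{Step 1} We construct a ramified Brauer class on $Y$. This is the only place where (3)--(7) are used.

\begin{proposition}\label{prop:square}
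There are a dense open set $U\subset\PP^n$, over which $\pi$ is smooth, and a class $\beta\in\Br Y_U$ such that:
\begin{enumerate}
\item[(a)] for every $P\in U(k)$ we have $\beta|_{Y_P}=p_2^*A_P-p_1^*A_P$ for some $A_P\in\Br X_P$;
\item[(b)] $\beta$ does not extend to an element of $\Br Y$.
\end{enumerate}
\end{proposition}

\subsection*{Step 2} We show that any ramified class is detected by a local point on almost every fibre.

\begin{proposition}\label{prop:count}
Let $g\colon Y\to\PP^n$ be any smooth morphism from an integral $k$-variety, and let $U\subset\PP^n$ be a dense open set. Suppose that $\beta\in\Br Y_U$ does not extend to $Y$. Then all but $o(B^{n+1})$ of the points $P\in\PP^n(k)$ with $H(P)\le B$ have the following property: $P$ lies in $U$, and $\beta(y)\neq0$ for some prime $\fp$ and some $y\in Y_P(k_\fp)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
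Take $U$ and $\beta$ from Proposition~\ref{prop:square}. Suppose that $P\in S$ has the property in Proposition~\ref{prop:count}. Then $X_P$ is smooth, and by (a) the class $A_P$ takes two different values on $X_P(k_\fp)$. Hence $P\in S'$. It follows that $S\setminus S'$ has $o(B^{n+1})$ points of height at most $B$. Now apply Proposition~\ref{prop:els}.
\end{proof}

\section{A ramified class on the fibre square}\label{s:square}

\subsection{Standard facts}
Let $Z$ be a regular integral Noetherian scheme. We use the following results, for which see \cite[\S\S3.5 and 3.7]{CTS} and \cite[VI, Lem.~9.1]{Mil}.
\begin{enumerate}
\item[(F1)] The group $\Br Z$ injects into the Brauer group of the function field, and $\H^i(Z,\Gm)$ is torsion for $i\ge2$.
\item[(F2)] If $Z$ is a smooth variety in characteristic zero, then a Brauer class on a dense open subset extends to $Z$ if and only if its residues along all prime divisors vanish. In particular, removing a closed set of codimension at least $2$ does not change $\Br Z$.
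\item[(F3)] If $Z$ is a smooth $\bar k$-variety, then removing a closed set of codimension at least $c$ does not change $\H^i(Z,\mu_m)$ for $i\le2c-2$.
\end{enumerate}

Let $V=\pi(W)$, an open subset of $\PP^n$. Since $\pi$ is flat, $W$ meets each fibre in its smooth locus. Flatness also shows that a point of codimension $1$ in $X$ either lies in $X_\eta$ or is the generic point of a fibre over a point of codimension $1$. So (2) and (3) give
\begin{equation}\label{eq:codim}
\operatorname{codim}(X\setminus W)\ge2,\qquad\operatorname{codim}(\PP^n\setminus V)\ge3.
\end{equation}

\subsection{Cohomology modulo the base}
For a $V$-scheme $T$, let $\pi_T\colon W_T=T\times_VW\to T$ be the projection, which is smooth and surjective. Define
\[
C_T=\tau_{\ge1}\R\pi_{T*}\Gm,\qquad G^i(T)=\H^i(T,C_T).
\]
Thus $C_T$ has cohomology sheaves $\R^i\pi_{T*}\Gm$ in degrees $i\ge1$ and no others, and $G^i(T)=0$ for $i\le0$. The base change maps make $G^i$ a contravariant functor on $V$-schemes, and the maps $\H^i(W_T,\Gm)\to G^i(T)$ are natural in $T$. We write $\alpha_T$ for the pull-back of a class $\alpha$ to $T$, and abbreviate $\Spec L$ to $L$ for a field $L$. The formation of $C_T$ commutes with \'etale base change. By passage to the limit, the restrictions of $C_V$ to $\eta$, to $\bar V$ and to the strict henselisations of $V$ are the corresponding complexes $C_T$.

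Suppose that $T$ is regular, integral and Noetherian, and that the generic fibre of $\pi_T$ is proper and geometrically integral. This holds for every $T$ used below. A unit on $W_T$ is constant on the generic fibre, so it comes from a rational function on $T$. That function has no zeros or poles, since $\pi_T$ is smooth and surjective. The same argument applies \'etale locally on $T$, so $\pi_{T*}\Gm=\Gm$. The triangle $\Gm\to\R\pi_{T*}\Gm\to C_T$ therefore gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to\H^i(T,\Gm)\to\H^i(W_T,\Gm)\to G^i(T)\to\H^{i+1}(T,\Gm)\to\cdots.
\end{equation}
A section $s$ of $\pi_T$ splits this sequence, and yields isomorphisms
\begin{equation}\label{eq:split}
\ker\big(s^*\colon\H^i(W_T,\Gm)\to\H^i(T,\Gm)\big)\xrightarrow{\ \sim\ }G^i(T).
\end{equation}

Hypotheses (4)--(7) enter only through the following lemma.

\begin{lemma}\label{lem:global}
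We have $G^2(K)\neq0$ and $G^2(V)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:les}, the group $G^2(K)$ contains $\Br X_\eta/\Br K$. The lowest cohomology sheaf of $C_K$ is $\Pic X_{\bar\eta}$, in degree $1$, so the hypercohomology spectral sequence shows that $G^2(K)$ also contains $\H^1(K,\Pic X_{\bar\eta})$. Thus $G^2(K)\neq0$ by (7).

By \eqref{eq:codim}, (F2) and (5), we have
\[
\Pic\bar V=\Pic\PP^n_{\bar k},\qquad\Pic\bar W=\Pic\bar X,\qquad\Br\bar V=\Br\bar W=0.
\]
Moreover $\H^3(\bar V,\mu_m)=\H^3(\PP^n_{\bar k},\mu_m)=0$ for all $m$, by \eqref{eq:codim} and (F3). The Kummer sequence and (F1) then give $\H^3(\bar V,\Gm)=0$. Now \eqref{eq:les} shows that $G^2(\bar V)=0$, and gives an exact sequence of Galois modules
\[
0\to\Pic\PP^n_{\bar k}\to\Pic\bar X\to G^1(\bar V)\to0.
\]
From this sequence, (4) and (6) we get $\H^1(k,G^1(\bar V))=0$. All terms of total degree $2$ in the Hochschild--Serre spectral sequence $\H^i(k,G^j(\bar V))\Rightarrow G^{i+j}(V)$ therefore vanish.
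\end{proof}

So a non-zero class in $G^2(K)$ does not extend to $V$. We next show that it already fails to extend locally.

\begin{lemma}\label{lem:local}
Let $\alpha\in G^2(K)$ be non-zero. There is a geometric point $\bar b$ of $V$ with the following property. If $T=\Spec\mathcal{O}^{\mathrm{sh}}_{V,\bar b}$ and $L$ is the function field of $T$, then $\alpha_L$ is not in the image of $G^2(T)\to G^2(L)$.
\end{lemma}

\begin{proof}
Let $\bar b$ be any geometric point of $V$, with $T$ and $L$ as in the statement. We claim that $G^i(T)\to G^i(L)$ is bijective for $i=1$ and injective for $i=2$.

Since $T$ is strictly henselian, the smooth surjection $\pi_T$ has a section, so \eqref{eq:split} applies to both $T$ and $L$. For $i=2$ our map is thus a restriction of $\Br W_T\to\Br X_L$, which is injective by (F1). For $i=1$ it is the map $\Pic W_T\to\Pic X_L$, which is surjective because $W_T$ is regular. Its kernel is generated by the prime divisors not dominating $T$. By flatness, each of these is a component of $W_\Gamma$ for a prime divisor $\Gamma\subset T$. The generic point of $\Gamma$ lies over a point of codimension $1$ in $V$. By (2), the smooth $\Gamma$-scheme $W_\Gamma$ has integral generic fibre, and so is integral. It is also a principal divisor, because $T$ is regular and local. This proves the claim.

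Let $Q$ be a cone of the adjunction map $C_V\to\R\eta_*C_K$. As $T\times_V\eta=\Spec L$, taking stalks at $\bar b$ gives exact sequences
\begin{equation}\label{eq:stalk}
G^i(T)\to G^i(L)\to\mathcal{H}^i(Q)_{\bar b}\to G^{i+1}(T)\to G^{i+1}(L).
\end{equation}
The claim shows that $\mathcal{H}^i(Q)=0$ for $i\le1$. Hence $\H^2(V,Q)=\H^0(V,\mathcal{H}^2(Q))$, and we have an exact sequence
\[
G^2(V)\to G^2(K)\to\H^0(V,\mathcal{H}^2(Q)).
\]
By Lemma~\ref{lem:global}, the image of $\alpha$ is a non-zero section of $\mathcal{H}^2(Q)$. Choose $\bar b$ at which its germ is non-zero, and apply \eqref{eq:stalk} with $i=2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:square}}
Choose a non-zero element of $G^2(K)$. It is the restriction of a class $\alpha\in G^2(U)$ for some dense open $U\subset V$. Shrinking $U$, we may assume that $X_U\to U$ is smooth with geometrically integral fibres.

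For $T=X_U$, the morphism $\pi_T$ is $p_1\colon Y_U\to X_U$, which has the diagonal as a section. By \eqref{eq:split}, there is a unique $\beta\in\Br Y_U$ which vanishes on the diagonal and maps to $\alpha_{X_U}\in G^2(X_U)$.

Let $P\in U(k)$. Since $\H^3(k,\Gm)=0$ for a number field \cite[I, Cor.~4.21]{ADT}, the sequence \eqref{eq:les} shows that $\alpha_P\in G^2(P)$ lifts to some $A_P\in\Br X_P$. Both $\beta|_{Y_P}$ and $p_2^*A_P-p_1^*A_P$ vanish on the diagonal and map to $\alpha_{X_P}\in G^2(X_P)$. They are equal by \eqref{eq:split}, which proves (a).

Suppose that $\beta$ extends to $Y$. As $Y=W_T$ for $T=W$, the image of this extension in $G^2(W)$ is a class $\gamma$ restricting to $\alpha_{X_U}$. Now let $T$ be any strict henselisation of $V$, with function field $L$. Since $W\to V$ is smooth and surjective, there is a $V$-morphism $s\colon T\to W$. It sends the generic point of $T$ into $X_U$, so $s^*\gamma\in G^2(T)$ restricts to $\alpha_L$. This contradicts Lemma~\ref{lem:local}, and proves (b).\qed

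\section{An application of the Chinese remainder theorem}\label{s:crt}

It remains to prove Proposition~\ref{prop:count}. We shall find congruence conditions modulo $\fp^2$, any one of which gives the required property, and whose densities have a divergent sum.

\subsection{Two preliminaries}
We need the usual functoriality of residues \cite[\S3.7, Thm.~3.7.5]{CTS}.
\begin{enumerate}
\item[(F4)] Let $\sE$ be a regular prime divisor on a regular integral scheme $\sY$, and let $\beta\in\Br(\sY\setminus\sE)$ have order invertible on $\sY$. Then the residue $\chi$ of $\beta$ along $\sE$ lies in $\H^1(\sE,\QQ/\ZZ)$. Suppose that $y\in\sY(\fo_\fp)$ has reduction $z$, and that $y^{-1}(\sE)$ is the reduced closed point of $\Spec\fo_\fp$. Then $\beta(y)\in\Br k_\fp$ has residue $\chi(z)\in\H^1(\FF_\fp,\QQ/\ZZ)$.
\end{enumerate}
We also need a well-known average of the Lang--Weil estimate.

\begin{lemma}\label{lem:mean}
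Let $\sZ$ be a smooth $\fo[1/N]$-scheme of finite type whose generic fibre $Z$ is integral of dimension $e$. Then
\[
\sum_{\fp\nmid N,\ q\le M}\frac{\#\sZ(\FF_\fp)}{q^{e+1}}=\log\log M+O(1).
\]
\end{lemma}

\begin{proof}
Let $k'$ be the algebraic closure of $k$ in $k(Z)$. Being normal, $Z$ is a geometrically integral variety over $k'$. Away from finitely many primes, $\sZ$ is therefore a scheme over the integers of $k'$ with geometrically integral fibres. By Lang--Weil,
\[
\#\sZ(\FF_\fp)=\nu(\fp)q^e+O(q^{e-1/2}),
\]
where $\nu(\fp)$ is the number of primes $\mathfrak{P}\mid\fp$ of $k'$ of norm $q$. Up to $O(1)$, our sum is thus $\sum_{\Norm\mathfrak{P}\le M}1/\Norm\mathfrak{P}$. This is $\log\log M+O(1)$ by Mertens' theorem for $k'$ \cite{Ros}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}
By (F2), the class $\beta$ has non-zero residue along some prime divisor $E\subset Y\setminus Y_U$. As $g$ is flat, $E$ dominates a hypersurface $D\subset\PP^n\setminus U$. Let $f\in\fo[x_0,\dots,x_n]$ be a form defining $D$ which is irreducible over $k$. We may replace $Y$ by any neighbourhood of the generic point of $E$. Since $g$ is smooth, we may thus assume that $Y_U=Y\setminus E$, that $E=g^{-1}(D)$ as schemes, and that $\nabla f$ vanishes nowhere on $g(E)$.

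Spread $g$ out to a smooth morphism $g\colon\sY\to\PP^n_{\fo[1/N]}$, and let $\sE\subset\sY$ be the inverse image of the subscheme $f=0$. For suitable $N$, the class $\beta$ extends to a class on $\sY\setminus\sE$ of order dividing $N$, and $\nabla f$ vanishes nowhere on $g(\sE)$. Then $\sE$ is smooth over $\fo[1/N]$ and integral. Put $e=\dim E$. From now on we only consider primes $\fp\nmid N$.

The residue $\chi\in\H^1(\sE,\QQ/\ZZ)$ of $\beta$ has some order $r>1$. It defines a connected cyclic \'etale cover $\sE'\to\sE$ of degree $r$, and $\sE'$ is integral because it is regular. Let $a_\fp$ be the number of $z\in\sE(\FF_\fp)$ with $\chi(z)\neq0$. These points do not lift to $\sE'(\FF_\fp)$, while all other points have exactly $r$ lifts. So $a_\fp=\#\sE(\FF_\fp)-\#\sE'(\FF_\fp)/r$, and Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:diverge}
\sum_{q\le M}\frac{a_\fp}{q^{e+1}}=\Big(1-\frac1r\Big)\log\log M+O(1).
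\end{equation}

Let $\Omega_\fp$ be the set of $\x\in(\fo/\fp^2)^{n+1}$ such that
\begin{itemize}
\item $\x\bmod\fp$ is non-zero and represents $g(z)$ for some $z\in\sE(\FF_\fp)$ with $\chi(z)\neq0$;
\item $f(\x)\not\equiv0\bmod\fp^2$.
\end{itemize}
Suppose that $\x\in\fo^{n+1}$ reduces into $\Omega_\fp$, and let $P=[\x]$. As $g$ is smooth, Hensel's lemma lifts $z$ to a point $y\in\sY(\fo_\fp)$ above $P$. Since $f(\x)$ has valuation exactly $1$, the scheme $y^{-1}(\sE)$ is the reduced closed point. Hence $P\in U(k)$, and $\beta(y)\neq0$ by (F4). So $P$ has the required property.

Let $\omega_\fp$ be the density of $\Omega_\fp$ in $(\fo/\fp^2)^{n+1}$. The fibres of $g$ have dimension $e+1-n$, so each has $O(q^{e+1-n})$ points over $\FF_\fp$. There are therefore $\gg a_\fp q^{n-e-1}$ distinct points $g(z)$ with $\chi(z)\neq0$. Each has $q-1$ representatives in $\FF_\fp^{n+1}$. At each representative $\nabla f\neq0$, so a proportion $1-1/q$ of its lifts modulo $\fp^2$ lie in $\Omega_\fp$. Thus $\omega_\fp\gg a_\fp/q^{e+1}$, and $\sum_\fp\omega_\fp$ diverges by \eqref{eq:diverge}.

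Finally, let $\mathcal{N}(B)$ be the number of points of height at most $B$ without the required property. By \S\ref{s:tools}, each has a representative in $\fo(c_0B)^{n+1}$, and this representative avoids every $\Omega_\fp$. For fixed $M$, the Chinese remainder theorem gives
\[
\limsup_{B\to\infty}\frac{\mathcal{N}(B)}{B^{n+1}}\ll\prod_{q\le M}(1-\omega_\fp),
\]
with an implied constant independent of $M$. The product tends to $0$ as $M\to\infty$. This proves Proposition~\ref{prop:count}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
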